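\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}

\title{The sharp Eldan--Gross inequality for graph properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a property of $n$-vertex graphs with sensitivity $s_f$ and total influence $K\Var(f)$. We prove that
$$
\E\sqrt{s_f}\ge c\Var(f)\min\left\{\log n,\ \sqrt{\log\Big(2+\frac nK\Big)}\,\log\Big(2+\frac{\sqrt{n\log n}}{K}\Big)\right\},
$$
and that this is optimal up to a constant for $C\log^2n\le K\le n^{1-\epsilon}$. The square of the minimum is also the optimal lower bound on the level of the Fourier spectrum. The inequality contains the $\log^2 n$ influence bound conjectured by Friedgut and Kalai, just as the Eldan--Gross inequality contains the KKL theorem. It extends to hypergraphs, to biased measures and to Talagrand's one-sided boundary.
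\end{abstract}

{\footnotesize
\noindent{\em 2020 Mathematics Subject Classification.} 05C80; 06E30; 60E15.

\noindent{\em Key words.} Graph properties. Isoperimetric inequality. Noise sensitivity. Hypercontractivity.}

\section{Introduction}

Fix $p\in(0,1/2]$ and a finite set $E$. Give $\{-1,1\}^E$ the product measure under which each $x_e$ equals $1$ with probability $p$. For $f:\{-1,1\}^E\to\{-1,1\}$, the \emph{sensitivity} and its one-sided version are
$$
s_f(x):=\sharp\{e: f(x)\ne f(x^{\oplus e})\},\qquad h_f(x):=s_f(x)\one_{\{f(x)=1\}},
$$
where $x^{\oplus e}$ is $x$ with the sign of $x_e$ reversed. Writing $\E_e$ for the average over $x_e$, define the \emph{influences} and the \emph{total influence} by
$$
\Inf_e(f):=\E|f-\E_ef|,\qquad I(f):=\sum_e\Inf_e(f).
$$
Let $f=\sum_{S\subset E}\hat f(S)\chi_S$ be the expansion in the orthonormal $p$-biased Fourier basis. Then $I(f)=\sum_S|S|\hat f(S)^2$, so for non-constant $f$
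$$
K=K(f):=I(f)/\Var(f)\ge1 .
$$

The following inequality, which goes back to a conjecture of Talagrand \cite{t97}, joins his isoperimetric inequality \cite{t93} with the theorem of Kahn, Kalai and Linial \cite{kkl}.

\begin{theorem}[\cite{eg}]\label{thm:eg}
Let $p=1/2$. With an absolute constant $c>0$, every non-constant Boolean function satisfies
$$
\E\sqrt{s_f}\ge c\Var(f)\sqrt{\log\Big(1+\frac{e}{\sum_j\Inf_j(f)^2}\Big)} .
$$
\end{theorem}

Shorter proofs were found by Eldan, Kindler, Lifshitz and Minzer \cite{eklm} and by Ivanisvili and Zhang \cite{iz}. They also cover biased measures, and \cite{eklm} covers $h_f$.

The main motivation for such inequalities is the threshold behavior of random graphs, and there the KKL theorem is not sharp. It gives $K\ge c\log n$ for a property of $n$-vertex graphs, whereas Friedgut and Kalai \cite{fk} conjectured $K\ge c\log^2n$. After the bounds of Bourgain and Kalai \cite{bk} and of Kelman, Kindler, Lifshitz, Minzer and Safra \cite{kklms}, the conjecture and its hypergraph version were recently proved in \cite{oa1,oa2}. Theorem \ref{thm:eg} does not see this gain. For a graph property of constant variance, its right-hand side is at most of order $\sqrt{\log n}$. Nor can it simply be replaced by $\log n$, since the majority of the edges has bounded $\E\sqrt{s_f}$. The purpose of this paper is to find the correct inequality.

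Let $r\ge2$, and let $E$ be the set of $r$-subsets of $[n]$. An \emph{$r$-graph property} is a Boolean function on $\{-1,1\}^E$ that is invariant under permutations of $[n]$. No monotonicity is assumed. Put $\gamma:=r/(2r-2)$ and
$$
\Lambda=\Lambda(K):=\min\left\{(\log n)^{\gamma},\ \sqrt{\log\Big(2+\frac{n^{r/2}}K\Big)}\,\Big(\log\Big(2+\frac{\sqrt{n\log n}}K\Big)\Big)^{\gamma}\right\}.
$$

\begin{theorem}\label{thm:main}
There is $c=c(r,p)>0$ such that every non-constant $r$-graph property $f$ satisfies
\begin{equation}\label{eq:spectrum}
\sum_{1\le|S|\le c\Lambda^2}\hat f(S)^2\le\frac12\Var(f)
\end{equation}
and
\begin{equation}\label{eq:boundary}
\E\sqrt{s_f}\ge\E\sqrt{h_f}\ge c\Var(f)\,\Lambda .
\end{equation}
\end{theorem}

For graphs $\gamma=1$, and there are three regimes:
$$
\Lambda\asymp
\begin{cases}
\sqrt{\log(2+n/K)}, & K\ge\sqrt{n\log n},\\[2pt]
\sqrt{\log n}\,\log\big(2+\sqrt{n\log n}/K\big), & \sqrt n\,e^{-\sqrt{\log n}}\le K\le\sqrt{n\log n},\\[2pt]
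\log n, & K\le\sqrt n\,e^{-\sqrt{\log n}}.
\end{cases}
$$
Thus symmetry starts to improve on Theorem \ref{thm:eg} at $K\approx\sqrt{n\log n}$. The gain is complete as soon as $K$ is a subpolynomial factor below this value. In Appendix \ref{app:sharp} we show that for $p=1/2$ both \eqref{eq:spectrum} and \eqref{eq:boundary} are sharp for graphs when $C\log^2n\le K\le n^{1-\epsilon}$. We also treat hypergraphs in the upper two regimes. We make no claim of sharpness for $K=n^{r/2-o(1)}$.

Here are some consequences. Since \eqref{eq:spectrum} gives $K\ge c\Lambda(K)^2/2$, we recover the bound $K\ge c(\log n)^{r/(r-1)}$ of \cite{oa1,oa2}. For $p=1/2$, the Cauchy--Schwarz inequality turns \eqref{eq:boundary} into the Margulis-type inequality
$$
I(f)\,\P(h_f>0)\ge c\Var(f)^2\Lambda^2 .
$$
In particular, a graph property of constant variance that is extremal for the Friedgut--Kalai bound, up to a constant factor, has a vertex boundary of constant measure. Finally, Theorem \ref{thm:small} below shows that graph properties with $K\le n^{1/2-\epsilon}$ are noise sensitive at every noise rate $\gg1/\log^2n$. The general bounds of Benjamini--Kalai--Schramm \cite{bks} and Keller--Kindler \cite{kk} give this only for rates $\gg1/\log n$.

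We regard each Fourier index $S$ as an $r$-graph. For graphs, the proof shows two things about a typical $S$ with at most $c\log^2n$ edges, when $K\le n^{3/4}$. Its median degree $d$ is at least of order $\log(\sqrt{n\log n}/K)$, and it has at least $cd\log n$ vertices. Section \ref{sect:small} contains the estimate on degrees. As far as we know, the idea of conditioning on all edges outside a block of vertices, and of passing from the degree of one vertex to the number of edges, originates in \cite{oa1,oa2}. That section should be read as a version of this idea for Fourier tails. The main new step is the bound on the number of vertices in Section \ref{sect:general}. It uses a hypercontractive inequality for symmetric polynomials whose constant is exponential in the number of vertices instead of the number of edges. This is in the spirit of the moment estimates in \cite{bk,kllm}.

\section{Small influence case}\label{sect:small}

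In this section we treat influences polynomially below $\sqrt n$, with explicit dependence on $p$. The lemmas will be used again for Theorem \ref{thm:main}.

\begin{theorem}\label{thm:small}
Let $0<\epsilon<1/2$, and let $f$ be a non-constant $r$-graph property with $K\le n^{1/2-\epsilon}$. Put $k_0:=\frac1r\big(\frac{\epsilon\log n}{8\log(1/p)}\big)^{2\gamma}$. Then
$$
\sum_{1\le|S|\le k_0}\hat f(S)^2\le Cn^{-\epsilon/3}\Var(f),\qquad
\E\sqrt{h_f}\ge c\Var(f)\Big(\frac{\log n}{\log(1/p)}\Big)^{\gamma},
$$
where $c,C>0$ depend only on $r$ and $\epsilon$.
\end{theorem}

Let $P_t$ be the semigroup with $P_t\chi_S=e^{-t|S|}\chi_S$. Our first tool passes from Fourier tails to boundaries, as in \cite{eklm}. We prove it by combining Bobkov's induction \cite{bobkov} with the localization used in \cite{iz}, which makes the constant independent of $p$.

\begin{lemma}\label{lem:iso}
For every Boolean $f$ and $t\ge0$,
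$$
\Var(f)-\Var(P_tf)\le4\sqrt{1-e^{-2t}}\ \E\sqrt{h_f}.
$$
In particular, if $\sum_{1\le|S|\le k}\hat f(S)^2\le\Var(f)/2$ for some $k>0$, then $\E\sqrt{h_f}\ge\sqrt k\Var(f)/13$.
\end{lemma}

\begin{proof}
Let $\nu=\bigotimes\nu_j$ be any product measure on $\{-1,1\}^N$, and let $0\le g\le1$. Write $\Phi(a)=a(1-a)$ and $G_jg(y)=\nu_j(-y_j)(g(y)-g(y^{\oplus j}))_+^2$. We claim that
\begin{equation}\label{eq:bobkov}
\Phi(\E_\nu g)\le\E_\nu\Big(\Phi(g)^2+\sum_jG_jg\Big)^{1/2}.
\end{equation}
If $N=1$, let $g$ take the values $a\ge a'$ with probabilities $\alpha$ and $1-\alpha$, and set $v=(1-\alpha)(a-a')^2$. Then $\Phi(\E_\nu g)=\E_\nu\Phi(g)+\alpha v$. Moreover $\Phi(a)+v\le(\Phi(a)^2+v)^{1/2}$, because $2\Phi(a)+v\le2a(1-a)+a^2\le1$. This gives the claim for $N=1$. For larger $N$, use Minkowski's inequality, the case $N=1$ and the convexity of $g\mapsto\sqrt{G_jg}$ to get
$$
\E_N\Big(\Phi(g)^2+\sum_{j\le N}G_jg\Big)^{1/2}\ge\Big(\Phi(\E_Ng)^2+\sum_{j<N}G_j(\E_Ng)\Big)^{1/2}.
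$$
Now \eqref{eq:bobkov} follows by induction.

Apply it to $g=(1+f)/2$ and to the product measure $\nu^x$ defined by $\E_{\nu^x}g=P_tg(x)$, and average over $x$. The left-hand side becomes $(\Var(f)-\Var(P_tf))/4$. On the right, $y\sim\nu^x$ is $p$-biased, and $\E[\nu_j^x(-y_j)\mid y]\le1-e^{-2t}$ by reversibility and the semigroup property. Jensen's inequality, conditionally on $y$, gives the first assertion. For the second, take $t=1/(2k)$ and note that $(1-e^{-1})/8>1/13$.
\end{proof}

We also need hypercontractivity \cite[Theorem 10.21]{od}: a polynomial $P$ of degree at most $d$ satisfies
\begin{equation}\label{eq:hyper}
\|P\|_4^2\le\beta^d\|P\|_2^2,\qquad\beta:=3/\sqrt p .
\end{equation}
Throughout, $b:=2\beta$. The next lemma is a standard consequence.

\begin{lemma}\label{lem:l1l2}
Let $g$ be a real function on a $p$-biased cube. For a coordinate $w$, put $\iota_w=\E|g-\E_wg|$ and $\sigma_w^2=\sum_{J\ni w}2^{-|J|}\hat g(J)^2$. Then $\sum_w\sigma_w^2\le\Var(g)$, and for all $d\ge0$
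$$
\sum_{J\ni w,\ |J|\le d}\hat g(J)^2\le b^d\iota_w\sigma_w .
$$
\end{lemma}

\begin{proof}
The first claim holds because $|J|2^{-|J|}\le1$. Let $q=P_t(g-\E_wg)$ with $e^{-2t}=1/2$, so that $\|q\|_1\le\iota_w$ and $\|q\|_2=\sigma_w$. Let $q'$ be the part of $q$ of degree at most $d$. By H\"older's inequality and \eqref{eq:hyper},
$$
\|q'\|_2^2\le\|q\|_{4/3}\|q'\|_4\le(\iota_w\sigma_w)^{1/2}\beta^{d/2}\|q'\|_2 .
$$
The sum in the statement is at most $2^d\|q'\|_2^2$.
\end{proof}

Now the symmetry enters. For a set of edges $S$, let $V(S)$ be their union and $v(S)=|V(S)|$. The \emph{link} of $u\in V(S)$ is $L_S(u)=\{e\setminus\{u\}:u\in e\in S\}$, and the degree of $u$ is $|L_S(u)|$. Fix an integer $k\ge1$ and put
$$
m:=1+\Big\lfloor\frac{n-1}{2rk}\Big\rfloor\ge\frac n{2rk}.
$$
Fix a set $B$ of $m$ vertices and a vertex $u\in B$, and let $U=[n]\setminus B$. Let $y$ denote the variables of the edges inside $U$. Let $z=(z_w)$ denote those of the edges $w\cup\{u\}$, where $w$ runs over the $(r-1)$-subsets of $U$. Expand
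$$
g(y,z):=\E[f\mid y,z]=\sum_J\psi_J(y)\chi_J(z).
$$
For $J\ne\emptyset$, the Fourier coefficients of $\psi_J$ are the numbers $\hat f(S)$ with $V(S)\cap B=\{u\}$ and $L_S(u)=J$. Let $\iota_w(y)$ and $\sigma_w(y)$ be the quantities of Lemma \ref{lem:l1l2} for $g(y,\cdot)$. For $\theta>0$, define
$$
W=W_\theta(y):=\{w:\sigma_w(y)>\theta\}.
$$

\begin{lemma}\label{lem:vertex}
Let $f$ be an $r$-graph property.
\begin{enumerate}
\item For every $y$ we have $\sum_{J\ne\emptyset}\psi_J(y)^2\le\Var(f\mid y)/m\le1/m$. Hence $|W|\le1/(m\theta^2)$, and $W=\emptyset$ if $\theta=m^{-1/2}$.
\item For every $d\ge0$,
$$
\E\sum_{|J|\le d,\ J\not\subset W}\psi_J^2\le rb^d\theta\,I(f)/n .
$$
\item If $\mathcal P$ is a permutation-invariant family of pairs $(S,u')$ with $|S|\le k$ and $u'\in V(S)$, then
$$
\sum_{(S,u')\in\mathcal P}\hat f(S)^2\le2n\sum_{S:\ (S,u)\in\mathcal P,\ V(S)\cap B=\{u\}}\hat f(S)^2 .
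$$
\end{enumerate}
Consequently, if $n_d(S)$ is the number of vertices of $V(S)$ of degree at most $d$, then
\begin{equation}\label{eq:degrees}
\sum_{|S|\le k}n_d(S)\hat f(S)^2\le(2r)^{3/2}\,b^d\,I(f)\sqrt{k/n}.
\end{equation}
\end{lemma}

\begin{proof}
(1) For fixed $y$, the function $f$ of the remaining variables is invariant under permutations of $B$. So for each $u'\in B$, its Fourier coefficient at $\{w\cup\{u'\}:w\in J\}$ equals $\psi_J(y)$. These sets are distinct as $u'\in B$ and $J\neq\emptyset$ vary, and Parseval's identity gives the bound. By Lemma \ref{lem:l1l2}, $\sum_w\sigma_w(y)^2\le1/m$, which gives the claims about $W$.

(2) If $J\not\subset W$, then $J$ contains some $w$ with $\sigma_w\le\theta$. By Lemma \ref{lem:l1l2}, the sum is therefore at most $b^d\theta\sum_w\iota_w(y)$. Conditional expectation contracts $L^1$, so $\sum_w\E\iota_w(y)\le\sum_{e\ni u}\Inf_e(f)=rI(f)/n$.

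(3) The sum on the right does not depend on $(u,B)$, so we may choose this pair uniformly at random. A given $(S,u')$ has at most $rk$ vertices. It is counted with probability at least $\frac1n\big(1-\frac{(m-1)rk}{n-1}\big)\ge\frac1{2n}$.

For \eqref{eq:degrees}, apply (3) to the pairs in which $u'$ has degree at most $d$. Then apply (2) with $\theta=m^{-1/2}\le\sqrt{2rk/n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Let $d=\epsilon\log n/(8\log(1/p))$. Since $b\le p^{-4}$, we have $b^d\le n^{\epsilon/2}$. Suppose $S\neq\emptyset$ and all vertices of $V(S)$ have degree larger than $d$. Then $v(S)^{r-1}>d$, and so $|S|>v(S)d/r>k_0$. Thus $n_d(S)\ge1$ whenever $1\le|S|\le k_0$.

If $k_0<1$, the Fourier sum is empty. Otherwise \eqref{eq:degrees} with $k=\lfloor k_0\rfloor\le\log^2n$ bounds it by $(2r)^{3/2}n^{-\epsilon/2}\log n\cdot\Var(f)$. This proves the first assertion. The second follows from Lemma \ref{lem:iso} if $n$ is large in terms of $r$ and $\epsilon$. For bounded $n$ it follows from $\E\sqrt{h_f}\ge\Var(f)/4$, which is the case $t\to\infty$ of the same lemma.
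\end{proof}

\section{General case}\label{sect:general}

When $K$ is close to $\sqrt n$, inequality \eqref{eq:degrees} forces only small degrees, and we must also show that $S$ has many vertices. The tool for this is the following improvement of \eqref{eq:hyper}, proved in Appendix \ref{app:hyper}.

\begin{proposition}\label{prop:hyper}
Let $R\subset U$ be sets of vertices, and let $N=|U\setminus R|$. Let $\varphi$ be a real function of the edges inside $U$, invariant under all permutations of $U\setminus R$. Suppose that every $S$ with $\hat\varphi(S)\ne0$ has at most $k$ edges and at most $v$ vertices outside $R$. Put $D=k^{1-1/r}$. If $\beta^{4D}v\le N$, then
$$
\|\varphi\|_4^2\le e^{6v}\beta^{D|R|}\|\varphi\|_2^2 .
$$
\end{proposition}

The next lemma is the heart of the proof. It says that each neighbor of a vertex of moderate degree forces about $\log n$ vertices into $S$. The reason is that, once $y$ is fixed, the link of $u$ is essentially confined to the small set $W$. A given link is thus active only on a rare set of $y$. By Proposition \ref{prop:hyper}, a symmetric polynomial with few vertices cannot concentrate on such a set.

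\begin{lemma}\label{lem:many}
There is $c_0=c_0(r,p)>0$ such that the following holds for all $n$ large in terms of $r$ and $p$. Let $f$ be an $r$-graph property with $K\le n^{3/4}$, and let $k$ be an integer with $1\le k\le c_0(\log n)^{2\gamma}$. Let $\mathcal P$ consist of the pairs $(S,u')$ with $u'\in V(S)$ and
$$
|S|\le k,\qquad |L_S(u')|\le2rk^{1-1/r},\qquad v(S)\le\tfrac1{240}\,v(L_S(u'))\log n .
$$
Then $\sum_{(S,u')\in\mathcal P}\hat f(S)^2\le n^{-1/25}\Var(f)$.
\end{lemma}

\begin{proof}
Put $D=k^{1-1/r}$ and $d=2rD$. Since $D\le c_0^{1-1/r}\log n$, we can choose $c_0$ so that $\beta^D\le b^d\le n^{1/40}$. We use the notation of Lemma \ref{lem:vertex} with $\theta=n^{-7/8}$.

For $1\le|J|\le d$, let $\varphi_J$ be the part of the Fourier expansion of $\psi_J$ that comes from sets $S$ with $(S,u)\in\mathcal P$. By orthogonality,
$$
a:=\sum_J\E\varphi_J^2=\sum_J\E\varphi_J\psi_J .
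$$
By Lemma \ref{lem:vertex}(3), it suffices to bound $2na$.

Fix $J$ and let $R=V(J)$. The function $\varphi_J$ is invariant under permutations of $U\setminus R$. Its Fourier indices have at most $k$ edges and at most $v:=|R|\log n/240$ vertices. Here $|R|=O(\log n)$ and $|U|\ge n/2$, so Proposition \ref{prop:hyper} applies for large $n$. It gives
\begin{equation}\label{eq:fourth}
\|\varphi_J\|_4^2\le n^{|R|/20}\|\varphi_J\|_2^2 .
\end{equation}
The law of the random set $V(W)\subset U$ is invariant under permutations of $U$. By Lemma \ref{lem:vertex}(1), this set always has at most $rn^{7/4}/m\le2r^2kn^{3/4}$ elements. Hence
\begin{equation}\label{eq:rare}
\P(J\subset W)\le\P(R\subset V(W))\le(4r^2kn^{-1/4})^{|R|}\le n^{-|R|/5}.
\end{equation}
The Cauchy--Schwarz inequality, \eqref{eq:fourth} and \eqref{eq:rare} yield
$$
\E\varphi_J^2\one_{\{J\subset W\}}\le n^{-|R|/20}\E\varphi_J^2\le n^{-1/20}\E\varphi_J^2 .
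$$

Now split $\sum_J\E\varphi_J\psi_J$ according to whether $J\subset W$, and apply Cauchy--Schwarz to each part. Lemma \ref{lem:vertex}(2) handles $J\not\subset W$. For $J\subset W$, Lemma \ref{lem:vertex}(1) gives $\sum_{J\neq\emptyset}\E\psi_J^2\le\Var(f)/m$. We obtain
$$
a\le a^{1/2}\big(rb^d\theta I(f)/n\big)^{1/2}+(n^{-1/20}a)^{1/2}\big(\Var(f)/m\big)^{1/2}.
$$
Since $\theta I(f)\le n^{-1/8}\Var(f)$, it follows that
$$
2na\le\big(4rn^{-1/10}+8rkn^{-1/20}\big)\Var(f)\le n^{-1/25}\Var(f).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:iso}, we only need \eqref{eq:spectrum}. We may assume that $n$ is large, since otherwise $c\Lambda^2<1$ for small $c$. Write
$$
L=\log\Big(2+\frac{n^{r/2}}K\Big),\qquad\lambda=\log\Big(2+\frac{\sqrt{n\log n}}K\Big).
$$

First let $K>n^{3/4}$. Then $\lambda\le\log3$, so $\Lambda^2\le2L$. All influences are equal, and $\Var(f)\le1$. Summing Lemma \ref{lem:l1l2} for $g=f$ over all coordinates, we get
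$$
\sum_{1\le|S|\le2cL}\hat f(S)^2\le b^{2cL}\binom nr^{-1/2}I(f)\le C_r\frac{b^{2cL}}{e^L-2}\Var(f).
$$
The sum is empty unless $L\ge1/(2c)$. In that case the bound is at most $\Var(f)/2$ for small $c$.

Now let $K\le n^{3/4}$, and put $\tau=\min\{\lambda,(\log n)^{1/r}\}$. Then
$$
\Lambda^2\le r\tau^{2\gamma}\log n,\qquad\tau^{2\gamma}\log n\le(\log n)^{2\gamma}.
$$
So it is enough to show that the levels from $1$ to $k:=\lfloor\delta\tau^{2\gamma}\log n\rfloor$ carry weight at most $\Var(f)/2$, for a small $\delta=\delta(r,p)\le c_0$. We may assume $k\ge1$.

For $S$ with $1\le|S|\le k$, choose a vertex $u'\in V(S)$ of median degree $d$. At least half of the vertices have degree at most $d$, and at least half have degree at least $d$. Thus
\begin{equation}\label{eq:median}
k\ge|S|\ge\frac{v(S)\,d}{2r},\qquad v(S)\ge v(L_S(u'))\ge d^{1/(r-1)} .
\end{equation}
In particular $d\le2rk^{1-1/r}$. By Lemma \ref{lem:many}, the sets $S$ with $(S,u')\in\mathcal P$ have total weight at most $\Var(f)/4$.

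Every other $S$ satisfies $v(S)>d^{1/(r-1)}\log n/240$. Inserting this in \eqref{eq:median} gives $d^{2\gamma}\le480r\delta\tau^{2\gamma}$. That is,
$$
d\le\kappa\tau,\qquad\text{where }\kappa:=(480r\delta)^{1/(2\gamma)} .
$$
Moreover $n_{\kappa\tau}(S)\ge v(S)/2\ge\log n/480$. If $\kappa\tau<1$, there is no such $S$. Otherwise, by \eqref{eq:degrees}, their total weight is at most
$$
\frac{480}{\log n}(2r)^{3/2}b^{\kappa\tau}I(f)\sqrt{\frac kn}\le C_r\sqrt\delta\ \frac{\tau^\gamma b^{\kappa\tau}}{e^\lambda-2}\,\Var(f).
$$
Take $\delta$ so small that $\kappa\le1/2$ and $b^\kappa\le e^{1/2}$. Then $\lambda\ge\tau\ge2$, and the last fraction is at most $2\lambda e^{-\lambda/2}\le2$. Decreasing $\delta$ once more makes the weight at most $\Var(f)/4$, which proves \eqref{eq:spectrum}.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:hyper}}\label{app:hyper}

We group the Fourier expansion by vertex support, as in \cite{janson}. For $X\subset U\setminus R$, let $\varphi_X$ be the sum of the terms with $V(S)\setminus R=X$. Fix $\ell\le v$, and let $\varphi^{(\ell)}=\sum_{|X|=\ell}\varphi_X$. By symmetry, all these $\varphi_X$ have the same $L^2$ norm $\omega$, and
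\begin{equation}\label{eq:omega}
\omega^2=\binom N\ell^{-1}\|\varphi^{(\ell)}\|_2^2\le(\ell/N)^{\ell}\|\varphi^{(\ell)}\|_2^2 .
\end{equation}

Consider a term $\E\prod_{i=1}^4\varphi_{X_i}$ of $\E(\varphi^{(\ell)})^4$. Suppose some vertex lies in exactly one $X_i$. Then each product of four characters that occurs has an edge appearing exactly once, so the term vanishes.

Otherwise, let $Y$ be the set of vertices lying in at least three of the $X_i$. Let $Z=Y\cup R$, and let $x_Z$ denote the variables of the edges inside $Z$. Every other variable occurs in at most two of the four functions. Integrating these variables one at a time with the Cauchy--Schwarz inequality, we get
$$
\Big|\E\Big[\prod_i\varphi_{X_i}\Bigm|x_Z\Big]\Big|\le\prod_i\E[\varphi_{X_i}^2\mid x_Z]^{1/2}.
$$
A Fourier index of $\varphi$ has at most $\min\{k,|Z|^r\}\le D|Z|$ edges inside $Z$. Expanding in the other variables, we can therefore write $\E[\varphi_{X_i}^2\mid x_Z]=\sum_\alpha P_\alpha(x_Z)^2$, where $\deg P_\alpha\le D|Z|$ and $\sum_\alpha\|P_\alpha\|_2^2=\omega^2$. By \eqref{eq:hyper}, this sum has $L^2$ norm at most $\beta^{D|Z|}\omega^2$. H\"older's inequality then gives
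\begin{equation}\label{eq:term}
\Big|\E\prod_i\varphi_{X_i}\Big|\le\beta^{2D(|R|+|Y|)}\omega^4 .
\end{equation}

It remains to count. There are $11$ sets $\Pi\subset\{1,2,3,4\}$ with $|\Pi|\ge2$. Let $n_\Pi$ be the number of vertices that lie in $X_i$ exactly for $i\in\Pi$. Then
$$
\sum_\Pi|\Pi|n_\Pi=4\ell,\qquad|Y|=\sum_{|\Pi|\ge3}n_\Pi .
$$
At most $\prod_\Pi N^{n_\Pi}/n_\Pi!$ quadruples have given values of the $n_\Pi$. By \eqref{eq:omega} and \eqref{eq:term},
$$
\E(\varphi^{(\ell)})^4\le\beta^{2D|R|}\|\varphi^{(\ell)}\|_2^4\prod_\Pi\sum_{j\ge0}\frac{\xi_\Pi^j}{j!},
\qquad
\xi_\Pi:=\begin{cases}\ell,&|\Pi|=2,\\ \beta^{2D}N(\ell/N)^{|\Pi|/2},&|\Pi|\ge3.\end{cases}
$$
The assumption $\beta^{4D}v\le N$ gives $\xi_\Pi\le\ell$ for every $\Pi$. Hence $\|\varphi^{(\ell)}\|_4\le e^{11\ell/4}\beta^{D|R|/2}\|\varphi^{(\ell)}\|_2$. The functions $\varphi^{(\ell)}$ are orthogonal, and $\sum_{0\le\ell\le v}e^{11\ell/2}\le e^{6v}$. Summing over $\ell$ with the Cauchy--Schwarz inequality finishes the proof.

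\section{More on the sharpness of Theorem \ref{thm:main}}\label{app:sharp}

In this appendix $p=1/2$, and constants may depend on $r$.

\begin{proposition}\label{prop:sharp}
Let $\epsilon>0$ and let $n$ be large. Suppose that $K_0\le n^{r/2-\epsilon}$ and
$$
\lambda_0:=\log\big(2+\sqrt{n\log n}/K_0\big)\le(\log n)^{1/r}.
$$
Then there is an increasing $r$-graph property $f$ with
$$
\Var(f)\ge1/2,\qquad K(f)\le K_0,\qquad\E\sqrt{s_f}\le C_\epsilon\Lambda(K_0).
$$
If $r=2$, then for infinitely many $n$ the same conclusion holds for all $K_0\ge C\log^2n$ with $\lambda_0>\sqrt{\log n}$.
\end{proposition}

By Lemma \ref{lem:iso}, these examples also show that the level $\Lambda^2$ in \eqref{eq:spectrum} has the right order.

\begin{proof}
Let $j\ge r-1$ be such that $T:=\binom j{r-1}\le\frac12\log n$. Given a $j$-set $X$ of vertices, call a vertex $u\notin X$ \emph{full} if all $T$ edges $w\cup\{u\}$ with $w\subset X$, $|w|=r-1$, are present. Let $Z_X$ be the number of full vertices, and let $Z=\max_XZ_X$. For graphs, $Z$ is the size of the largest common neighborhood of $j$ vertices.

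Each $Z_X$ is binomial, with mean $N=(n-j)2^{-T}\ge\sqrt n$. Denote its mass function by $\pi$, and put
$$
\Delta=3\sqrt{jN\log n},\qquad\ell=\lfloor N/\Delta\rfloor,\qquad\text{so that }n^{1/5}\le\ell\le\Delta .
$$
By the Chernoff bound, an integer median $M$ of $Z$ satisfies $|M-N|\le\Delta$. We claim that
\begin{equation}\label{eq:anti}
\P(Z=a)\le C/\ell\qquad\text{for all }a\le N+\Delta .
\end{equation}

Fix an integer $i\in[\ell/2,\ell]$. Given $X$, consider the operation that picks a uniformly random set $Y$ of $i$ non-full vertices outside $X$ and adds the edges needed to make them full. It maps the law conditioned on $Z_X=a$ to the law conditioned on $Z_X=a+i$. For $s+1\le N+3\Delta$ we have
$$
\frac{\pi(s+1)}{\pi(s)}=\frac{N-(s-N)/(2^T-1)}{s+1}\ge\frac{N-3\Delta}{N+3\Delta}.
$$
Since $i\le N/\Delta$, this gives $\pi(a)\le C\pi(a+i)$.

Call a configuration \emph{good} if, for all distinct $(r-1)$-sets $w,w'$, at least $n/5$ vertices $u\notin w\cup w'$ have both $w\cup\{u\}$ and $w'\cup\{u\}$ absent. This fails with probability at most $e^{-cn}$. Start from a good configuration with $Z=a$, and apply the operation to a maximizing set $X$. By the hypergeometric tail bound, with probability at least $1/2$ the following holds for every $(r-1)$-set $w'\not\subset X$: more than $j$ vertices $u\in Y\setminus w'$ have $w'\cup\{u\}$ absent. These edges have at least two vertices outside $X$, so they stay absent. Every $j$-set $X'\neq X$ contains such a $w'$, and only vertices of $X\cup Y$ can become full for $X'$. So $Z_{X'}$ increases by less than $i$, and $X$ becomes the unique maximizer. Therefore
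$$
\tfrac12\P(Z=a,\text{ good})\le\sum_X\frac{\pi(a)}{\pi(a+i)}\P(Z_X=a+i,\ X\text{ is the unique maximizer})\le C\,\P(Z=a+i).
$$
Summing over $i$ proves \eqref{eq:anti}.

Let $f=1$ exactly when $Z\ge M$. By \eqref{eq:anti}, $\Var(f)\to1$. Changing one edge changes $Z$ by at most one, so $s_f=0$ unless $Z\in\{M-1,M\}$. If $f=1$, every pivotal edge is one of the $TM$ edges that make $M$ vertices full for a fixed maximizer. Thus $h_f\le TM\one_{\{Z=M\}}$, and
$$
I(f)=2\E h_f\le CT\Delta\le CT\sqrt j\,2^{-T/2}\sqrt{n\log n}.
$$
Using $j\le(r-1)T^{1/(r-1)}$, we also get
$$
\E\sqrt{s_f}\le\sqrt{I(f)\P(s_f>0)}\le C\sqrt{Tj\log n}\le CT^\gamma\sqrt{\log n}.
$$
Take the least $j$ with $T\ge C'\lambda_0$, for a large constant $C'$. Then $T\asymp\lambda_0$ and $K(f)\le e^{-\lambda_0}\sqrt{n\log n}\le K_0$. Finally, $\lambda_0^\gamma\sqrt{\log n}\le C_\epsilon\Lambda(K_0)$ in the stated range. This proves the first assertion.

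For the second we use the example of \cite{fk}. For each $q$, take the least $n$ with $\binom nq2^{-\binom q2}\ge1$, and let $f$ be the property of containing a $q$-clique. Then $q\asymp\log n$, and the number of $q$-cliques converges in law to a Poisson variable of mean one \cite[Chapter 11]{bollobas}. So $\Var(f)\ge1/2$ for large $q$. Since $h_f\le\binom q2$, we have $I(f)\le C\log^2n$ and $\E\sqrt{s_f}\le C\log n\le C\Lambda(K_0)$.
\end{proof}

\end{document}
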